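\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mpc}{\textsf{MPC}}
\newcommand{\pram}{\textsf{PRAM}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tp}{top}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}:}

\title{\textbf{Simple Deterministic Connectivity\\in Massively Parallel Computation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer, Giliberti, and Grunau [DISC'22] showed that the connected components of a graph with $n$ vertices, $m$ edges, and diameter $D$ can be found deterministically in $O(\log D+\log\log_{m/n}n)$ rounds of low-space \mpc, with linear global space and nearly linear total computation. Their proof refines a derandomization by Coy and Czumaj [STOC'22], which in turn rests on the algorithm and analysis of Behnezhad et al.\ [FOCS'19].

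We give a short proof of the whole theorem that takes only sorting and prefix sums as black boxes. The algorithm is a single loop, with no vertex-reduction phase, no matching, and no coloring. Its round complexity, previously obtained by passing coins along a shrinking path, follows from an induction that cuts a path in half.
\end{abstract}

\section{Introduction}

Large graphs are processed on clusters in which no machine can hold more than a small part of the input. The Massively Parallel Computation (\mpc) model~\cite{KSV10,GSZ11} is the standard abstraction of this setting.

\paragraph{\mpc\ Model}
The edges of a simple graph $G$ with vertex set $[n]$ and $m$ edges are spread arbitrarily over a set of machines. In the \emph{low-space} (or \emph{strongly sublinear}) regime, a machine stores $O(n^\delta)$ words of $O(\log n)$ bits, for a constant $0<\delta<1$. In one round, every machine computes on its own data and then sends and receives $O(n^\delta)$ words. Besides the number of rounds, we measure the \emph{global space} and the \emph{total computation}, which are the memory and the running time summed over all machines.

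\paragraph{Connectivity}
We study one of the most basic problems in this model.

\begin{definition}[Connectivity Problem]
Give every vertex $x$ of $G$ a label $cc(x)$ so that two labels agree exactly when the two vertices lie in the same connected component.
\end{definition}

Let $D$ be the largest diameter of a component. Andoni et al.~\cite{ASSWZ18} solved the problem in $O(\log D\cdot\log\log_{m/n}n)$ rounds, and Behnezhad et al.~\cite{BDELM19} turned the product into a sum. Both algorithms are randomized.

\paragraph{Deterministic Algorithms}
Coy and Czumaj~\cite{CC22} removed the randomness at the price of polynomial computation, which Fischer, Giliberti, and Grunau~\cite{FGG22} brought down to nearly linear. Both works replace the random steps of~\cite{BDELM19} and inherit the rest of its analysis. A complete proof of the final result is therefore spread over three papers.

\subsection{Our Contribution}

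We give a short, self-contained proof of the main theorem of~\cite{FGG22}.

\begin{theorem}[Deterministic Connectivity]\label{thm:main}
For every constant $0<\delta<1$, connectivity can be solved by a deterministic \mpc\ algorithm in $O(\log D+\log\log_{m/n}n)$ rounds with $O(n^\delta)$ local space, $O(n+m)$ global space, and $\tO(m)$ total computation. The algorithm need not know $D$.
\end{theorem}

As usual, $\tO$ hides factors polylogarithmic in $n$, the base $m/n$ stands for $\max\{2,m/n\}$, and round bounds are at least a constant. The proof consists of one application of Chebyshev's inequality (Section~\ref{sec:hs}), one induction for the number of rounds (Section~\ref{sec:rounds}), and one charging argument for the space (Section~\ref{sec:space}). It uses no lemma from earlier work on connectivity. We make no attempt to optimize constants.

\subsection{The Algorithm in a Nutshell}

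\paragraph{Levels and Budgets}
We keep the framework of~\cite{ASSWZ18,BDELM19}. Every vertex has a level, and the level determines a budget that grows doubly exponentially. Small neighborhoods are expanded by adding edges. Large neighborhoods elect a few leaders, which rise by one level. Vertices are relabeled to higher-level neighbors one step at a time, without following chains of relabelings. As in the \pram\ algorithm of Liu, Tarjan, and Zhong~\cite{LTZ20}, leaders need no contraction step of their own, since their new level attracts their neighbors.

\paragraph{Merging Two Cliques}
We arrange these operations around one situation: two cliques of the same level share a vertex $w$. If $w$ has few neighbors of its level, it joins them all, and the cliques merge. If it has many, one of them rises, and both cliques follow. A path of length $2^k$ consists of two paths of length $2^{k-1}$ that share a vertex. So every iteration buys either a doubling of the length or a level, and the two terms in Theorem~\ref{thm:main} add up.

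\subsection{Comparison with the State-of-the-Art}

\paragraph{Round Complexity}
The analysis of~\cite{BDELM19} maintains a path that shrinks over time. Dropped vertices pass coins to nearby survivors, and the number of coins on a vertex is bounded from below in terms of its level. The ends of the path need care: Liu et al.~\cite{LTZ20} found and repaired a parity problem there, and a later version of~\cite{BDELM19} gives another repair. Lemma~\ref{lem:doubling} replaces this whole argument and is our main new ingredient.

\paragraph{Maximum Matching}
The algorithms of~\cite{BDELM19,CC22,FGG22} need polylogarithmic initial budgets. To afford them, they first shrink the graph with a separate algorithm, which extracts disjoint paths and contracts a large matching in them. Our loop can start from constant budgets, so this phase and its derandomization disappear.

\paragraph{Hitting Set}
From~\cite{FGG22} we take the plan of sampling, repairing the sets that were missed, bounding the repairs by Chebyshev's inequality, and trying all seeds. To shorten the seed, that work removes frequent elements, builds a conflict graph, and colors it. We skip these three steps by using a standard \emph{almost} pairwise independent family; almost independent variables with longer seeds already appear in~\cite{CC22}. Each machine keeps one counter per seed, as in the matching routine of~\cite{FGG22}. The space then stays linear even for sets of constant size.

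\subsection{Further Related Work}

For forests, Balliu et al.~\cite{BLMOU23} solve connectivity deterministically in $O(\log D)$ rounds. Farhadi, Liu, and Shi~\cite{FLS24} build on~\cite{LTZ20} to obtain a randomized linear-work \pram\ algorithm whose time depends on the spectral gap. Cho et al.~\cite{CDMV26} use conditional expectations to compute hitting sets in \mpc\ that are much smaller than those needed here.

\section{Preliminaries}

We assume that $n^{\delta/4}\ge 2^{12}$, since otherwise the graph has constant size. An isolated vertex of $G$ keeps its own ID as its label and is ignored from now on. Thus at most $\min\{n,2m\}$ vertices take part. We write $N[v]$ for the set consisting of $v$ and its neighbors. A single vertex counts as a clique.

\subsection{Primitives in Low-Space \mpc}

\begin{lemma}[\cite{Goo99,GSZ11}]\label{lem:primitives}
Given $M\le n^{O(1)}$ records of $O(1)$ words each, one can deterministically sort them and compute prefix sums in $O(1)$ rounds, with $O(n^\delta)$ local space, $O(M+n^\delta)$ global space, and $\tO(M)$ total computation.
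\end{lemma}

The usual consequences hold within the same bounds. We can remove duplicates, number the records that share a key, take their sum, minimum, or maximum, and copy a value to all of them. We can also pack groups of $O(n^\delta)$ words each, and $M$ words in total, onto $O(1+M/n^\delta)$ machines without splitting any group.

\subsection{A Small Family of Hash Functions}

The following family composes a polynomial fingerprint with the affine hash functions of Carter and Wegman~\cite{CW79}. Constructions of this kind are well known; see also~\cite{NN93,AGHP92}.

Fix an integer $b\ge1$ and let $\lambda=\lceil\log_2(n+1)\rceil$. By Bertrand's postulate, there is a prime $q$ with $b\lambda\le q\le 2b\lambda$. For $x\in[n]$, let $f_x$ be the polynomial over $\F_q$ whose coefficients are the $\lambda$ binary digits of $x$. A \emph{seed} $(z,\alpha,\beta)\in\F_q^3$ defines the function
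\[
h(x)=\alpha f_x(z)+\beta\ \in\{0,\dots,q-1\},
\]
and it \emph{samples} $x$ if $h(x)<q/\sqrt b$. Let $I_x$ be the indicator of this event for a uniformly random seed.

\begin{lemma}\label{lem:hash}
All $I_x$ have the same mean $\rho\in[1/\sqrt b,\,2/\sqrt b]$, and $\Cov(I_x,I_y)\le\rho/b$ for $x\ne y$.
\end{lemma}

\begin{proof}
For every fixed $z$ the value $h(x)$ is uniform, so $\rho=\lceil q/\sqrt b\rceil/q$. This lies in the stated range because $q\ge\sqrt b$. For every fixed $z$ with $f_x(z)\ne f_y(z)$, the pair $(h(x),h(y))$ is uniform on $\F_q^2$. The other values of $z$ are roots of the nonzero polynomial $f_x-f_y$, so they have total probability at most $\lambda/q\le1/b$. Hence $\E[I_xI_y]\le\rho^2+\rho/b$.
\end{proof}

\section{Derandomization of Hitting Set}\label{sec:hs}

Leaders are elected by solving the following problem, which was isolated in~\cite{CC22}.

\begin{definition}[Hitting Set for Leader Election]
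We are given sets $T(v)\subseteq[n]$, indexed by distinct elements $v$, with $v\in T(v)$ and $|T(v)|=b$. Let $U$ be their union. A \emph{hitting set} is a subset of $U$ that meets every $T(v)$.
\end{definition}

The algorithms of~\cite{CC22,FGG22} assume $b\ge\log^{10}n$. Ours needs no lower bound on $b$.

\begin{theorem}\label{thm:hs}
For $1\le b\le n^{\delta/4}$, a hitting set of size at most $4|U|/\sqrt b$ can be found deterministically in $O(1)$ rounds, with $O(n^\delta)$ local space, $O(b|U|+n^\delta)$ global space, and $\tO(b^4|U|)$ total computation.
\end{theorem}

\subsection{Pairwise Analysis}

Every seed defines a hitting set: take the sampled elements of $U$, and add $v$ whenever $T(v)$ is \emph{missed}, that is, contains no sampled element. Its size is at most the \emph{cost} of the seed, defined as the number of sampled elements of $U$ plus the number of missed sets.

Fix $v$ and let $Y=\sum_{x\in T(v)}I_x$. By Lemma~\ref{lem:hash}, $\E[Y]=b\rho$ and $\Var[Y]\le b\rho+b^2\cdot\rho/b=2b\rho$. Chebyshev's inequality gives
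\[
\Pr[Y=0]\le\frac{2b\rho}{(b\rho)^2}\le\frac{2}{\sqrt b}.
\]
There are at most $|U|$ sets, so the expected cost is at most $\rho|U|+2|U|/\sqrt b\le4|U|/\sqrt b$. It therefore suffices to find a seed of minimum cost.

\subsection{\mpc\ Algorithm}

Compute $U$ by removing duplicates. Pack its elements and the sets $T(v)$ onto $O(1+b|U|/n^\delta)$ machines, keeping each set on one machine. There are $q^3=O(b^3\log^3n)=O(n^\delta)$ seeds. Each machine finds the smallest admissible $q$ by trial division, goes through the seeds one after another, and stores for each seed one counter with its share of the cost. We add up the counters of each seed by Lemma~\ref{lem:primitives}, announce a cheapest seed, and output its hitting set.

Every machine uses $O(n^\delta)$ words, which gives the space bounds. The computation is dominated by $O(q^3\cdot b|U|)$ evaluations of hash functions, each taking polylogarithmic time. This proves Theorem~\ref{thm:hs}.\qed

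\section{Connectivity Algorithm}

The algorithm maintains a simple graph $H$ on a subset of the vertices of $G$, a \emph{level} $\ell(v)$ for each vertex of $H$, and a \emph{representative} $r(x)\in V(H)$ for each vertex $x$ of $G$. Initially $H=G$, all levels are $0$, and $r$ is the identity. Neighborhoods, distances, and cliques always refer to the current graph $H$. With $B=\lfloor n^{\delta/4}\rfloor$, the \emph{budgets} of the levels are
\[
b_0=\min\bigl\{B,\ \max\{2^{12},\lceil(m/n)^{1/4}\rceil\}\bigr\},
\qquad
b_{i+1}=\min\bigl\{B,\ \lfloor b_i^{17/16}\rfloor\bigr\}.
\]

\begin{framed}
\noindent While some edge $\{u,v\}$ of $H$ has $\min N[u]\ne\min N[v]$, perform the following \emph{iteration}.
\begin{enumerate}
\item \textbf{Classify.} A vertex $v$ is \emph{active} if no vertex within distance $2$ of it has a higher level. For active $v$, let $S(v)=\{u\in N[v]:\ell(u)=\ell(v)\}$. An active vertex is \emph{light} if $|S(v)|<b_{\ell(v)}$, and \emph{heavy} otherwise.

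\item \textbf{Connect.} Every light vertex $v$ adds the missing edges inside $S(v)$, making it a clique.

\item \textbf{Promote.} For all levels $i$ in parallel, every heavy vertex $v$ of level $i$ picks a set $T(v)\subseteq S(v)$ of size $b_i$ that contains $v$. Compute a hitting set for these sets by Theorem~\ref{thm:hs}, and \emph{promote} its elements to level $i+1$.

\item \textbf{Relabel, three times.} For each $v$, let $p(v)$ be a vertex of highest level in $N[v]$, breaking ties in favor of $v$ itself and then by ID. Replace every vertex $v$ by $p(v)$, every edge $\{u,v\}$ by $\{p(u),p(v)\}$, and $r$ by $p\circ r$. Discard loops and duplicates.
\end{enumerate}
Output $cc(x)=\min N[r(x)]$.
\end{framed}

We say that $v$ \emph{moves} in a relabeling if $p(v)\ne v$; in that case $\ell(p(v))>\ell(v)$. A vertex that moves remains in $H$, with its own level, if some other vertex moves to it. Levels change only by promotion, and a vertex that has left $H$ never returns.

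\paragraph{Correctness}
Every step preserves the following three facts. The map $r$ is onto $V(H)$. It sends adjacent vertices of $G$ to equal or adjacent vertices of $H$. Each edge of $H$, and each pair $\{x,r(x)\}$, lies within one component of $G$. Hence $r$ induces a bijection between the components of $G$ and those of $H$. When the loop stops, $\min N[v]$ is constant on each component of $H$ and is a vertex of that component. So the output is correct.

\subsection{Round Complexity}\label{sec:rounds}

\begin{lemma}[Doubling]\label{lem:doubling}
Let $t,k\ge0$ be integers, and let $P$ be the vertex set of a path in $G$ with at most $2^k$ edges. After $t$ iterations, $r(P)$ is a clique or all its vertices have level greater than $t-k$.
\end{lemma}

\begin{proof}
Let $j=t-k$, and call a vertex \emph{high} if its level exceeds $j$. A relabeling maps cliques to cliques and high vertices to high vertices. Moreover,
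\begin{quote}
$(*)$ if $x$ is within distance $d\ge1$ of a high vertex, then after a relabeling $p(x)$ is within distance $d-1$ of a high vertex.
\end{quote}
Indeed, some $y$ within distance $d-1$ of $x$ has a high vertex in $N[y]$. Then $p(y)$ is high, and relabeling does not increase distances.

We use induction on $t$, for all $k$ at once. If $k=0$, then $r(P)$ is a clique. If $t=0<k$, then all vertices are high. So let $t,k\ge1$, and split the path into two paths with at most $2^{k-1}$ edges each that share a vertex. At the start of iteration $t$, let $X_1$, $X_2$, and $w$ be the images under $r$ of the two halves and of the shared vertex, and let $X=X_1\cup X_2$. If $X$ is already a clique, we are done. Otherwise the induction hypothesis, applied to the whole path and to its halves, says that
\begin{itemize}
\item all vertices of $X$ have level at least $j$, and
\item each of $X_1,X_2$ is a clique or consists of high vertices.
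\end{itemize}
We distinguish two cases, according to the state just before Step~4.

\emph{Case 1: some high vertex is within distance $2$ of $w$.} Every vertex of $X$ is high or lies in $N[w]$, so it is within distance $3$ of a high vertex. By $(*)$, the three relabelings map it to a high vertex.

\emph{Case 2: no high vertex is within distance $2$ of $w$.} Steps~2 and~3 only add edges and raise levels, so the same was true in Step~1. At that time, therefore, $w$ had level $j$ and was active. Both $X_1$ and $X_2$ contain $w$, which is not high, so both were cliques, and $X\subseteq S(w)$. Had $w$ been heavy, Step~3 would have made a vertex of $S(w)$ high. So $w$ was light, and Step~2 made $X$ a clique.
\end{proof}

\subsection{Levels and Space}\label{sec:space}

It remains to bound the number of levels and the size of $H$. We show that a vertex has to pay for leaders and for new edges only once per level, however long it stays at that level. Call a vertex a \emph{peak} if it has no neighbor of higher level. If $v$ is active, then all vertices of $S(v)$, including $v$, are peaks in Step~1.

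\begin{lemma}\label{lem:peak}
Suppose that $v$ is a peak of level $i$ at some moment. Then, from the time $v$ reached level $i$ until that moment, no vertex of level $i$ was promoted or moved while it belonged to $N[v]$.
\end{lemma}

\begin{proof}
Let $\tp(v)$ be the highest level in $N[v]$. We claim that it never decreases while $v$ is in $H$. This is clear for Steps~2 and~3. If $v$ survives a relabeling, then $v=p(x)$ for some $x\in N[v]$. Afterwards $N[v]=N[p(x)]$ contains $p(v)$, whose level is the old value of $\tp(v)$. This proves the claim.

Hence $\tp(v)=i$ throughout the period in question, and $v$ did not move. Promoting or moving a level-$i$ vertex of $N[v]$ would have put a vertex of level greater than $i$ into $N[v]$.
\end{proof}

Let $n_i$ be the number of vertices that ever have level $i$.

\begin{lemma}\label{lem:charging}
For every $i$, we have $n_{i+1}\le4n_i/\sqrt{b_i}$, and light vertices of level $i$ add at most $n_ib_i^2$ edges over the whole execution.
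\end{lemma}

\begin{proof}
Let $U_t$ be the union of the sets $T(v)$ of level $i$ in iteration $t$. Its elements are peaks of level $i$ at the start of that iteration. Take $u\in U_t$, say $u\in T(v)$, so that $v\in N[u]$. Since $T(v)$ is hit, $v$ is either promoted or moves in the first relabeling of iteration $t$. By Lemma~\ref{lem:peak}, $u$ is never again a peak of level $i$. So the sets $U_t$ are pairwise disjoint, and Theorem~\ref{thm:hs} gives
\[
n_{i+1}\le\sum_t 4|U_t|/\sqrt{b_i}\le4n_i/\sqrt{b_i}.
\]

Now suppose that $v$ is a light vertex of level $i$ in two iterations. By Lemma~\ref{lem:peak}, no vertex of the earlier set $S(v)$ is promoted or moved before the later iteration starts. So the earlier set is still a clique, and it is contained in the later one. Thus $v$ adds no edge twice while at level $i$, and all edges it adds lie within a single set of fewer than $b_i$ vertices.
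\end{proof}

\begin{lemma}\label{lem:levels}
We have $\sum_i n_ib_i^4=O(m)$, and $H$ always has $O(m)$ edges. The highest level ever reached is $L=O(\log\log_{m/n}n)$.
\end{lemma}

\begin{proof}
Since $b_i\ge2^{12}$, Lemma~\ref{lem:charging} gives $n_{i+1}\le\frac12n_ib_i^{-1/4}$. Together with $b_{i+1}^4\le b_i^{17/4}$, this yields $n_{i+1}b_{i+1}^4\le\frac12n_ib_i^4$. The sum is therefore at most $2n_0b_0^4$, which is $O(m)$ because $n_0\le\min\{n,2m\}$ and $b_0^4=O(1+m/n)$. Relabeling does not increase the number of edges, so $H$ never has more than $m+\sum_i n_ib_i^2=O(m)$ of them.

For $b\ge2^{12}$ we have $\lfloor b^{17/16}\rfloor\ge b^{1.05}$. So the budgets reach $B$ within $O(\log\log_{m/n}n)$ levels. From then on, each level divides $n_i$ by at least $2B^{1/4}\ge n^{\delta/16}$, and $n_i=0$ after $O(1/\delta)$ further levels.
\end{proof}

\subsection{\mpc\ Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
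We have seen that the output is correct when the loop stops. Let $k=\lceil\log_2D\rceil$, and suppose that $L+k$ iterations have been performed. No level exceeds $L$, so by Lemma~\ref{lem:doubling} every shortest path of $G$ is mapped to a clique. Then every component of $H$ is a clique, and the loop stops. Hence there are $O(\log D+\log\log_{m/n}n)$ iterations. As this number is $O(\log n)$, it suffices to implement one iteration in $O(1)$ rounds with $O(n+m)$ global space and $\tO(m)$ computation.

By Lemma~\ref{lem:levels}, the state $(H,\ell,r)$ consists of $O(m)$ records. The stopping test, Steps~1 and~4, and the output only copy values between vertices and the records that mention them, aggregate over neighborhoods, and remove duplicates. (To find the active vertices, take the maximum level over closed neighborhoods twice.) Lemma~\ref{lem:primitives} covers all of this.

In Step~2, we pack the sets $S(v)$ of the light vertices onto machines, reserving $O(|S(v)|^2)=O(n^\delta)$ words for each. The pairs are listed locally, added to the edge list, and deduplicated. This involves $O(m+\sum_i n_ib_i^2)=O(m)$ words.

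In Step~3, we let $T(v)$ consist of $v$ and the $b_i-1$ smallest other elements of $S(v)$, and we give each nonempty instance its own machines. The instance of level $i$ has $|U|\le n_i$ and $b_i\le n^{\delta/4}$. By Theorem~\ref{thm:hs} and Lemma~\ref{lem:levels}, all instances together take $O(1)$ rounds, global space
\[
O\Bigl(\sum_{i=0}^{L}(n_ib_i+n^\delta)\Bigr)=O(m+n^\delta\log\log n)=O(n+m),
\]
and total computation $\tO\bigl(\sum_i n_ib_i^4\bigr)=\tO(m)$.
\end{proof}

\begin{thebibliography}{AGHP92}

\bibitem[AGHP92]{AGHP92}
N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
\emph{Random Structures \& Algorithms}, 3(3), 1992.

\bibitem[ASS$^+$18]{ASSWZ18}
A.~Andoni, Z.~Song, C.~Stein, Z.~Wang, and P.~Zhong.
Parallel graph connectivity in log diameter rounds.
In \emph{FOCS}, 2018. arXiv:1805.03055.

\bibitem[BDE$^+$19]{BDELM19}
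S.~Behnezhad, L.~Dhulipala, H.~Esfandiari, J.~{\L}\k{a}cki, and V.~Mirrokni.
Near-optimal massively parallel graph connectivity.
In \emph{FOCS}, 2019. arXiv:1910.05385.

\bibitem[BLM$^+$23]{BLMOU23}
A.~Balliu, R.~Latypov, Y.~Maus, D.~Olivetti, and J.~Uitto.
Optimal deterministic massively parallel connectivity on forests.
In \emph{SODA}, 2023. arXiv:2211.03530.

\bibitem[CC22]{CC22}
S.~Coy and A.~Czumaj.
Deterministic massively parallel connectivity.
In \emph{STOC}, 2022. arXiv:2108.04102.

\bibitem[CDMV26]{CDMV26}
K.~Cho, M.~Dory, Y.~Maus, and T.~de~Vos.
Deterministic distance approximation in MPC via improved hitting sets.
arXiv:2606.03674, 2026.

\bibitem[CW79]{CW79}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{Journal of Computer and System Sciences}, 18(2), 1979.

\bibitem[FGG22]{FGG22}
M.~Fischer, J.~Giliberti, and C.~Grunau.
Improved deterministic connectivity in massively parallel computation.
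In \emph{DISC}, 2022. arXiv:2206.01568.

\bibitem[FLS24]{FLS24}
A.~Farhadi, S.~C. Liu, and E.~Shi.
Connected components in linear work and near-optimal time.
In \emph{SPAA}, 2024. arXiv:2312.02332.

\bibitem[Goo99]{Goo99}
M.~T. Goodrich.
Communication-efficient parallel sorting.
\emph{SIAM Journal on Computing}, 29(2), 1999.

\bibitem[GSZ11]{GSZ11}
M.~T. Goodrich, N.~Sitchinava, and Q.~Zhang.
Sorting, searching, and simulation in the MapReduce framework.
In \emph{ISAAC}, 2011.

\bibitem[KSV10]{KSV10}
H.~Karloff, S.~Suri, and S.~Vassilvitskii.
A model of computation for MapReduce.
In \emph{SODA}, 2010.

\bibitem[LTZ20]{LTZ20}
S.~C. Liu, R.~E. Tarjan, and P.~Zhong.
Connected components on a PRAM in log diameter time.
In \emph{SPAA}, 2020. arXiv:2003.00614.

\bibitem[NN93]{NN93}
J.~Naor and M.~Naor.
Small-bias probability spaces: efficient constructions and applications.
\emph{SIAM Journal on Computing}, 22(4), 1993.

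\end{thebibliography}

\end{document}
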